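\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eq}{:=}
\newcommand{\grad}{\boldsymbol\nabla}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{curl}}
\newcommand{\ccurl}{\operatorname{\mathbf{curl}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\AAA}{\underline{\boldsymbol A}}
\newcommand{\GRAD}{\mathfrak G}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\BE}{\boldsymbol E}
\newcommand{\BF}{\boldsymbol F}
\newcommand{\BL}{\boldsymbol L}
\newcommand{\BY}{\boldsymbol Y}
\newcommand{\BZ}{\boldsymbol Z}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bn}{\boldsymbol n}
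\newcommand{\bt}{\boldsymbol t}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\BCP}{\boldsymbol{\mathcal P}}
\newcommand{\LE}{\mathscr E}
\newcommand{\omK}{\omega_K}
\newcommand{\omKF}{\widehat\omega_K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A $p$-robust residual estimator]{A polynomial-degree-robust residual estimator for conforming and non-conforming finite element methods on triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

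\begin{abstract}
Explicit residual estimators for $hp$ finite element methods lose a power of the polynomial
degree $p$, and the usual remedy is to solve local problems. We show that no local problem is
needed on triangular meshes. It suffices to measure the element residual by the Euclidean norm
of its moments against the shape functions of the Gauss--Lobatto nodes on the edges, and to weight
the squared jumps by the square root of the edge bubble. Up to data oscillation, the resulting
estimator is reliable and locally efficient with constants independent of $p$. It applies to
conforming, mixed and discontinuous Galerkin methods on polygons of any topology, and neither the
estimator nor the error measure contains a stabilization term. We also prove that the efficiency
constant of the classical residual estimator has exact order $p$, and that none of its weighted
variants due to Melenk and Wohlmuth is robust.
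\end{abstract}

\maketitle

\section{Introduction}

We study the a posteriori error control of high-order discretizations of the diffusion problem
\begin{equation}
\label{eq_strong}
\left\{
\begin{array}{rcll}
-\ddiv(\AAA\grad u)&=&f&\text{ in }\Omega,\\
u&=&0&\text{ on }\GD,\\
\AAA\grad u\cdot\bn&=&0&\text{ on }\GN,
\end{array}
\right.
\end{equation}
posed in a polygon $\Omega\subset\mathbb R^2$. A scheme of degree $p$ on a triangular mesh $\CT_h$
produces a piecewise polynomial approximation $\GRAD$ of $\grad u$. Let $\BZ$ be the space of
divergence-free fields with zero normal trace on $\GN$. By orthogonal decomposition, the error
satisfies the Prager--Synge identity in the dual form
\begin{equation}
\label{eq_PS}
\|\grad u-\GRAD\|_{\AAA,\Omega}^2
=
\sup_{v\in H^1_{\GD}(\Omega)}
\frac{|(f,v)_\Omega-(\AAA\GRAD,\grad v)_\Omega|^2}{\|\grad v\|_{\AAA,\Omega}^2}
+
\sup_{\bxi\in\BZ}\frac{|(\GRAD,\bxi)_\Omega|^2}{\|\bxi\|_{\AAA^{-1},\Omega}^2},
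\end{equation}
see \cite[Section 3]{CF}. The cheapest way to estimate the first term is to sum the indicators
\begin{equation}
\label{eq_classical}
\frac{h_K^2}{p^2}\|r\|_K^2+\frac{h_K}{p}\|J\|_{\partial K}^2,
\end{equation}
where $r=f+\ddiv(\AAA\GRAD)$ and $J$ is the normal jump of $\AAA\GRAD$.
Chaumont-Frelet \cite{CF} showed that the second term can be treated in the same way, with
$\rot\GRAD$ and the tangential jump of $\GRAD$; see also \cite{BCGT}. This removes the stabilization
from the analysis of non-conforming methods.

The weakness of \eqref{eq_classical} is its dependence on $p$. It bounds the error from above
uniformly in $p$, but the lower bound loses a factor $p^{1+\varepsilon}$ in the work of Melenk and
Wohlmuth \cite{MW}, and a factor $p^{3/2}$ in \cite{CF}. In one dimension, a weight in the norm of
$r$ removes the loss \cite{DH}. In two dimensions, the weights introduced in \cite{MW} only move it
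from one bound to the other. Estimators for discontinuous Galerkin methods such as \cite{HSW}
inherit this gap. Braess, Pillwein and Sch\"oberl \cite{BPS} found that equilibrated estimators do
not suffer from it, and Ern and Vohral\'ik \cite{EV} extended this to non-conforming schemes. The
price is a constrained minimization problem on each vertex patch. To our knowledge, the
estimators in the literature that are proved to be $p$-robust for \eqref{eq_strong}, including the
recent ones in \cite{CF,Li}, all solve local problems. Residual estimators are regarded as not
robust, see e.g.\ the introduction of \cite{CDGV}.

Here we close the gap with an explicit formula. Let $\ell_\nu$ be the Lagrange shape functions
attached to the $3(p-1)$ Gauss--Lobatto nodes inside the edges of $K$, and let $X$ be the square root of
the quadratic bubble on each edge. We replace \eqref{eq_classical} by
\begin{equation}
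\label{eq_new}
\sum_{\nu}(r,\ell_\nu)_K^2+\sum_{e\subset\partial K}\frac{h_e}{p}\int_eXJ^2.
\end{equation}
The first sum carries no power of $h_K$ or $p$. Our main result, Theorem~\ref{theorem_main}, states
that up to the usual data oscillation, \eqref{eq_new} is reliable and locally efficient with
constants independent of $p$. We single out three consequences.

(a) For conforming methods, the energy error is equivalent, uniformly in $h$ and $p$, to a quantity
that is read off from the element residual vectors and the normal derivatives on the edges. No linear
system is solved, not even on a reference element. The degree may vary over the mesh.

(b) For interior penalty discontinuous Galerkin (IPDG), Crouzeix--Raviart and mixed methods, we obtain
a $p$-robust counterpart of the stabilization-free residual estimator of \cite{CF}. There is no
condition on the size of the stabilization, and the constants do not depend on $\Omega$ or its topology.

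(c) The gap in the classical estimator is not an artifact of its analysis. In
Theorem~\ref{theorem_gap}, we prove that the efficiency constant of \eqref{eq_classical} has exact
order $p$, and that no member of the weighted family of \cite{MW} is $p$-robust.

The edge term in \eqref{eq_new} is the one of \cite{MW} with weight exponent $1/2$. The element term
is new, and it relies on the following observation. For polynomial data, Galerkin orthogonality confines $r$ to a space of
dimension $p-1$ on each triangle. We show in Theorem~\ref{theorem_element} that on this space, the
$H^{-1}(K)$ norm is equivalent to the Euclidean norm of the moments $(r,\ell_\nu)_K$. The proof uses an
exact formula that writes the Dirichlet energy on a triangle as a difference energy for a sequence of
polynomials on one edge.

Two lines of earlier work are close to this proof. (i) The basis that we use is a variant of the
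integrated Jacobi basis of Beuchler and Sch\"oberl \cite{BeS}. Reading a hierarchical stiffness matrix
as a difference operator in the indices is an idea from $p$-version preconditioning, see
e.g.~\cite{Beu}. (ii) Ding and Li \cite[Section 3]{DL} recently used the fact that the gradient of an
orthogonal bubble has only two components in the orthogonal decomposition by degree. Their aim is
saturation under degree enrichment. Related expansions give the trace estimates for the $L^2$
projection in \cite{Che,MWu}.

Our result has two limitations. Unlike those of equilibrated estimators, its reliability constant is
not explicit. Also, the proof is specific to triangles, so we do not settle the
three-dimensional case, which is the setting of \cite{CF}.

Section~\ref{section_setting} fixes the notation. Section~\ref{section_element} contains the analysis
on one triangle. The estimator is studied in Section~\ref{section_estimator} and compared with the
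standard ones in Section~\ref{section_gap}. Appendix~\ref{appendix} proves an interpolation estimate.

\section{Setting}
\label{section_setting}

\subsection{Domain and mesh}

The domain $\Omega$ is a bounded connected Lipschitz polygon, possibly with holes, and $\CT_h$ is a
conforming triangulation of $\Omega$. The sets $\GD\neq\emptyset$ and $\GN$ are complementary unions of
boundary edges. We write $h_K$ and $h_e$ for the diameters of a triangle $K$ and of an edge $e$. The
outward normal and the counterclockwise tangent on $\partial K$ are $\bn_K$ and $\bt_K$. The patch
$\omK$ consists of the triangles sharing a vertex with $K$, and $\omKF$ of those sharing an edge with
$K$; both contain $K$.

Each triangle has a degree $p_K\geq2$. The number $\kappa$ bounds the shape-regularity parameter of the
mesh and the ratios $p_K/p_{K'}$ for $K'\subset\omK$. We write $a\lesssim b$ if $a\leq Cb$ with $C$
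depending only on $\kappa$, and $a\simeq b$ if $a\lesssim b\lesssim a$.

\subsection{Diffusion coefficient}

The matrix $\AAA$ is symmetric, positive definite and constant on each triangle. Its extreme eigenvalues
over a set $U$ are $\alpha_{\min,U}$ and $\alpha_{\max,U}$.

\subsection{Function spaces}

The $L^2$ inner product and norm on $U$ are $(\cdot,\cdot)_U$ and $\|\cdot\|_U$, and
$\|\btau\|_{\AAA,U}^2\eq(\AAA\btau,\btau)_U$. Functions in $H^1_\Gamma(\Omega)$ vanish on $\Gamma$. We set
\[
\|r\|_{-1,K}\eq\sup_{v\in H^1_0(K)}\frac{(r,v)_K}{\|\grad v\|_K},
\qquad
\ccurl z\eq(\partial_yz,-\partial_xz),
\qquad
\rot\btau\eq\partial_x\tau_2-\partial_y\tau_1.
\]
The space $\BZ$ is the orthogonal complement of $\grad H^1_{\GD}(\Omega)$ in $\BL^2(\Omega)$. It contains
$\ccurl H^1_{\GN}(\Omega)$. The polynomials of degree at most $m$ form the space $\CP_m$, and
$\CP_p(\CT_h)$ collects the functions that belong to $\CP_{p_K}$ on each $K$. Bold symbols denote
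vector-valued versions, as in $\BCP_{p-1}(\CT_h)$.

\subsection{Edge weight and Gauss--Lobatto nodes}

Every edge is parametrized affinely by $s=\cos\theta\in I\eq(-1,1)$, and we let
\[
X\eq\sqrt{1-s^2}=\sin\theta,
\qquad
\tn{z}_K^2\eq\|\grad z\|_K^2+\sum_{e\subset\partial K}\frac{p_K}{h_e}\int_e\frac{z^2}{X}
\qquad(z\in H^1(K)).
\]
Let $L_k$ be the Legendre polynomials, with $L_k(1)=1$. The Gauss--Lobatto nodes $\xi_i=\cos\theta_i$,
$0\leq i\leq p$, are the zeros of $X^2L_p'$. We place the nodes of degree $p=p_K$ on the three edges of $K$,
and we denote by $\CN_K$ the set of those that are not vertices. For $\nu\in\CN_K$, we let
$\ell_\nu\in\CP_{p_K}$ be any polynomial equal to one at $\nu$ and to zero at all other nodes on $\partial K$,
vertices included. We then set
\[
|r|_K^2\eq\sum_{\nu\in\CN_K}(r,\ell_\nu)_K^2.
\]
We only use this quantity when $r$ is orthogonal to $\CP_{p_K}\cap H^1_0(K)$. It is then independent
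of the choice of the $\ell_\nu$.

\subsection{Data oscillation}

With $\Pi_m$ the $L^2(K)$ projection onto $\CP_m$, we define
\[
o_K(r)\eq\frac{h_K}{p_K}\|r-\Pi_{p_K-2}r\|_K.
\]
We recall from \cite{Schwab} that
\begin{equation}
\label{eq_approx}
\|v-\Pi_{p_K-2}v\|_K\lesssim\frac{h_K}{p_K}\|\grad v\|_K\qquad\forall v\in H^1(K).
\end{equation}

\subsection{Model problem and numerical schemes}

For $f\in L^2(\Omega)$, we let $u\in H^1_{\GD}(\Omega)$ be the weak solution of \eqref{eq_strong}. As
in \cite{CF}, a scheme enters the analysis only through two orthogonality properties of its discrete
gradient $\GRAD$:
\begin{subequations}
\label{eq_O}
\begin{alignat}{2}
\label{eq_O1}
(\AAA\GRAD,\grad v_h)_\Omega&=(f,v_h)_\Omega&\qquad&\forall v_h\in\CP_p(\CT_h)\cap H^1_{\GD}(\Omega),\\
\label{eq_O2}
(\GRAD,\bxi_h)_\Omega&=0&&\forall\bxi_h\in\BCP_{p-1}(\CT_h)\cap\BZ.
\end{alignat}
\end{subequations}

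\subsubsection{Conforming and Crouzeix--Raviart schemes}

Both properties hold for the gradient of the conforming solution of degree $p$. For a uniform degree,
they also hold for the broken gradient of the Crouzeix--Raviart solution, whose jumps are orthogonal to
$\CP_{p-1}$.

\subsubsection{Discontinuous Galerkin scheme}

With the usual jumps and averages, the discrete gradient $\GRAD_h(v_h)\in\BCP_{p-1}(\CT_h)$ of
$v_h\in\CP_p(\CT_h)$ is given by
\[
(\GRAD_h(v_h),\btau)_\Omega=\sum_{K}(\grad v_h,\btau)_K-\sum_{e\not\subset\GN}(\jmp{v_h},\avg{\btau}\cdot\bn_e)_e
\qquad\forall\btau\in\BCP_{p-1}(\CT_h).
\]
Let $s_h$ be any bilinear form that vanishes when its second argument lies in $H^1_{\GD}(\Omega)$, and let
$u_h\in\CP_p(\CT_h)$ satisfy
\begin{equation}
\label{eq_ipdg}
(\AAA\GRAD_h(u_h),\GRAD_h(v_h))_\Omega+s_h(u_h,v_h)=(f,v_h)_\Omega\qquad\forall v_h\in\CP_p(\CT_h).
\end{equation}
The usual IPDG method has this form \cite[Remark 2.3]{CF}. The field $\GRAD=\GRAD_h(u_h)$ satisfies
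\eqref{eq_O1}, because $\GRAD_h(v_h)=\grad v_h$ for conforming $v_h$. It satisfies \eqref{eq_O2} by integration by
parts.

\subsubsection{Mixed finite element method}

For a uniform degree, let $\bsig_h$ be the Raviart--Thomas approximation of $-\AAA\grad u$ with local space
$\BCP_{p-1}+\bx\CP_{p-1}$. Then $\ddiv\bsig_h=\Pi_{p-1}f$, and $\GRAD=-\AAA^{-1}\bsig_h$ satisfies \eqref{eq_O2}.

\section{Galerkin residuals on a triangle}
\label{section_element}

This section proves the following result, on which the rest of the paper depends.

\begin{theorem}[Dual norm of a Galerkin residual]
\label{theorem_element}
Let $K\in\CT_h$, and let $r\in L^2(K)$ be orthogonal to $\CP_{p_K}\cap H^1_0(K)$. Then
\begin{subequations}
\begin{align}
\label{eq_lower}
|r|_K&\lesssim\|r\|_{-1,K}+o_K(r),\\
\label{eq_upper}
\|r\|_{-1,K}&\lesssim|r|_K+o_K(r),\\
\label{eq_boundary}
|(r,z)_K|&\lesssim\bigl(\|r\|_{-1,K}+o_K(r)\bigr)\tn{z}_K\qquad\forall z\in H^1(K).
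\end{align}
\end{subequations}
\end{theorem}

After an affine change of variables, in which $r$ is multiplied by the Jacobian, we may assume that $K$ is
\[
T\eq\{(x,y)\;|\;|x|<y<1\}.
\]
We identify the top edge $\{y=1\}$ with $I$, and we also use the coordinate $s=x/y$, so that
$dx\,dy=y\,ds\,dy$. Statements about the top edge carry over to the other two edges by affine maps of $T$
onto itself. Throughout the section we write
\[
p\eq p_K,\qquad n\eq p-1,\qquad o\eq p^{-1}\|r-\Pi_{p-2}r\|_T,\qquad\Lambda\eq\|r\|_{-1,T}+o,
\]
and $\|\cdot\|$ without a subscript is the norm of $L^2(I)$.

\subsection{Tools}

\subsubsection{Inverse inequalities}

Let $q\in\CP_m$ with $m\geq1$. We use the inequalities of Markov, Bernstein and Nikolskii
\cite{BM,Schwab}:
\begin{equation}
\label{eq_markov}
\begin{gathered}
\|q'\|\lesssim m^2\|q\|,\qquad\|\grad q\|_T\lesssim m^2\|q\|_T,\qquad\|Xq'\|\lesssim m\|q\|,\\
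\|q'\|_{L^\infty(I)}\leq m^2\|q\|_{L^\infty(I)},\qquad
\|q\|_{L^\infty(I)}\lesssim m\|q\|,\qquad\|q\|_{L^\infty(T)}\lesssim m^2\|q\|_T.
\end{gathered}
\end{equation}
Let $\Phi$ be the distance to $\partial T$. The integral of $q^2$ over $\{\Phi<t\}$ is at most
$Ct\|q\|_T\|q\|_{H^1(T)}$, hence at most $\frac12\|q\|_T^2$ for $t=cm^{-2}$ with $c$ small. The same holds on $I$.
It follows that, for $0\leq\alpha\leq1$,
\begin{equation}
\label{eq_layer}
\|q\|_T\lesssim m^\alpha\|\Phi^{\alpha/2}q\|_T,\qquad\|q\|^2\lesssim m\int_IXq^2.
\end{equation}
Testing $q$ with $q\min(1,\Phi/t)$ also gives $\|q\|_T\lesssim m^2\|q\|_{-1,T}$. We apply this to
$q=\Pi_{p-2}r$. Since $\|r-q\|_{-1,T}\lesssim o$ by \eqref{eq_approx}, we obtain
\begin{equation}
\label{eq_inverse_r}
p^{-2}\|r\|_T\lesssim\Lambda.
\end{equation}

\subsubsection{Gauss--Lobatto quadrature}

The quadrature with nodes $\xi_i$ and weights $\varpi_i$ is exact on $\CP_{2p-1}$. We also have
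$|\theta_{i+1}-\theta_i|\gtrsim1/p$ and
\begin{equation}
\label{eq_GL}
\|\psi\|^2\leq\sum_{i=0}^p\varpi_i\psi(\xi_i)^2\quad(\psi\in\CP_p),
\qquad
\varpi_i\lesssim\frac{X(\xi_i)}{p}\quad(0<i<p),
\end{equation}
see \cite{BM,Szego}. We apply the Sobolev inequality on disjoint intervals of length $c/p$ next to the $\theta_i$,
and then Bernstein's inequality for trigonometric polynomials. This gives
\begin{equation}
\label{eq_MZ}
\sum_{i=0}^p\psi(\xi_i)^2\lesssim p\int_0^\pi\psi(\cos\theta)^2\,d\theta\qquad\forall\psi\in\CP_p.
\end{equation}

\subsubsection{Fractional norms}

Let $\|\psi\|_{H^{1/2}_{00}}^2\eq|\psi|_{H^{1/2}(I)}^2+\|\psi/X\|^2$. If
$\psi(\cos\theta)=\sum_k\mathsf c_k\cos k\theta=\sum_k\mathsf s_k\sin k\theta$ on $(0,\pi)$, then
\begin{equation}
\label{eq_half}
|\psi|_{H^{1/2}(I)}^2\simeq\sum_kk\,\mathsf c_k^2,
\qquad
\|\psi\|_{H^{1/2}_{00}}^2\simeq\sum_kk\,\mathsf s_k^2.
\end{equation}
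These classical equivalences express the invariance of the Dirichlet integral under the cosine function, which
maps a half-strip conformally onto a half-plane.

\subsubsection{Integrated Legendre polynomials}

For $k\geq1$, let $N_k\eq L_{k+1}-L_{k-1}$. Then
\[
N_k'=(2k+1)L_k,\qquad-X^2N_k''=k(k+1)N_k,\qquad\|N_k/X\|^2=\frac{2(2k+1)}{k(k+1)},
\]
and the $N_k/X$ form an orthogonal basis of $L^2(I)$. If $\psi/X\in L^2(I)$, we write
$\psi=\sum_{k\geq1}\psi_{[k]}N_k$ and set $\psi_{[0]}=\psi_{[-1]}=0$. The Legendre coefficients of $\psi$ are denoted by
$\widehat\psi_l$, and $\pi_j$ is the $L^2(I)$ projection onto $\CP_j$. We have
\begin{equation}
\label{eq_coef}
\widehat\psi_l=\psi_{[l-1]}-\psi_{[l+1]},\qquad
\|\pi_j\psi\|^2\simeq\sum_{l\leq j}\frac{\widehat\psi_l^2}{l+1},\qquad
\|\psi/X\|^2\simeq\sum_k\frac{\psi_{[k]}^2}{k},\qquad
\|\psi'\|^2\simeq\sum_kk\psi_{[k]}^2.
\end{equation}

\subsection{A formula for the Dirichlet energy}

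For $0\leq k\leq j$, let
\[
R_{jk}(y)\eq y^kP_{j-k}^{(0,2k+1)}(2y-1),
\]
where $P_m^{(\alpha,\beta)}$ is the Jacobi polynomial. This polynomial has degree $j$ and leading coefficient
$\beta_{jk}\eq\binom{2j+1}{j-k}$. It satisfies $R_{jk}(1)=1$ and
$\int_0^1R_{jk}R_{j'k}\,y\,dy=\delta_{jj'}/(2j+2)$, see \cite{Szego}. The functions $Q_{jk}\eq L_k(s)R_{jk}(y)$ are the
usual orthogonal polynomials on $T$ \cite{Dub}. For $\psi\in L^2(I)$ we set
\begin{equation}
\label{eq_shell}
\LE_j\psi\eq\sum_{l\leq j}\widehat\psi_lQ_{jl},
\qquad\text{so that}\qquad
\|\LE_j\psi\|_T^2=\frac{\|\pi_j\psi\|^2}{2j+2}.
\end{equation}
The range of $\LE_j$ is the orthogonal complement of $\CP_{j-1}$ in $\CP_j$, and the trace of $\LE_j\psi$ on the top
edge is $\pi_j\psi$.

Let $\CW$ be the space of polynomials that vanish on the two slanted edges of $T$. For $1\leq k\leq j$, the
function
\[
U_{jk}\eq yN_k(s)R_{jk}(y)\in\CW
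\]
has degree $j+1$ and trace $N_k$ on the top edge. These functions are orthogonal for the norm
\[
\|w\|_\star^2\eq\int_T\frac{w^2}{y^2-x^2}.
\]
By a count of dimensions, those with $j\leq m$ form a basis of $(y^2-x^2)\CP_{m-1}$. In particular,
\begin{equation}
\label{eq_U_orth}
(U_{jk},q)_T=0\qquad\forall q\in\CP_{j-2}.
\end{equation}
With $w=\sum_{j,k}c_{jk}U_{jk}\in\CW$ we associate the following polynomials on $I$:
\begin{equation}
\label{eq_sequences}
a_j\eq\sum_{k=1}^jc_{jk}N_k,\qquad\phi_j\eq\sum_{i\leq j}a_i,\qquad\phi\eq\sum_ia_i,\qquad d_j\eq\phi-\phi_j.
\end{equation}
Here $a_0=\phi_0=\phi_{-1}=0$, and $\phi$ is the trace of $w$ on the top edge.

\begin{lemma}[Energy]
\label{lemma_energy}
For all $w\in\CW$, we have
\begin{align}
\label{eq_star}
\|w\|_\star^2&=\sum_{j\geq1}\frac{\|a_j/X\|^2}{2j+2},\\
\label{eq_energy}
\|\grad w\|_T^2&\simeq\sum_{j\geq0}\left\{\frac{\|a_j'\|^2}{j+1}+(j+1)\|\pi_j(d_j+d_{j-1})\|^2\right\}.
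\end{align}
If $w$ vanishes on $\partial T$, then, with $b_j\eq\phi_j+\phi_{j-1}$,
\begin{equation}
\label{eq_energy0}
\|\grad w\|_T^2\simeq\sum_{j\geq1}\left\{\frac{\|a_j'\|^2}{j}+j\|b_j\|^2\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq_star} follows from orthogonality. We claim that
\begin{equation}
\label{eq_grad_U}
\partial_xU_{jk}=\LE_jN_k',
\qquad
\partial_yU_{jk}=\LE_j\bigl((j+1)N_k+sN_k'\bigr)+\sum_{i<j}(2i+2)\LE_iN_k.
\end{equation}
The first formula is immediate. For $i<j$, integration by parts and \eqref{eq_U_orth} give
$(\partial_yU_{jk},Q_{il})_T=(N_k,L_l)_I$, which identifies the components of degree $i<j$. The component of degree $j$ is
determined by the homogeneous part of degree $j$ of $\partial_yU_{jk}$. Since $sN_k'=(k+1)L_{k+1}+kL_{k-1}$, that part is
\[
\beta_{jk}y^j\bigl((j+1)N_k-sN_k'\bigr)=\beta_{jk}y^j\bigl((j-k)L_{k+1}-(j+k+1)L_{k-1}\bigr).
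\]
The leading part of $Q_{jl}$ is $\beta_{jl}y^jL_l$. With $\beta_{j,j+1}\eq0$, we have
\[
(j-k)\beta_{jk}=(j+k+2)\beta_{j,k+1},\qquad(j+k+1)\beta_{jk}=(j-k+1)\beta_{j,k-1}.
\]
So the component of degree $j$ is $(j+k+2)Q_{j,k+1}-(j-k+1)Q_{j,k-1}$, where the first term is absent if $k=j$.
This is $\LE_j((j+1)N_k+sN_k')$, and \eqref{eq_grad_U} is proved.

We sum \eqref{eq_grad_U} with coefficients $c_{jk}$ and use $2d_j+a_j=d_j+d_{j-1}$:
\[
\partial_xw=\sum_j\LE_ja_j',
\qquad
\partial_yw=\sum_j\LE_j\bigl((j+1)(d_j+d_{j-1})+sa_j'\bigr).
\]
Then \eqref{eq_energy} follows from \eqref{eq_shell} and $\|sa_j'\|\leq\|a_j'\|$. If $\phi=0$, the argument of $\LE_j$ in the
last sum is $sa_j'-(j+1)b_j$. It belongs to $\CP_j$, because $a_j$ and $b_j$ have the same coefficient of $s^{j+1}$.
The projection in \eqref{eq_shell} can therefore be dropped, which gives \eqref{eq_energy0}.
\end{proof}

Let $g_i\eq(r,\ell_\nu)_T$ for the node $\nu=\xi_i$ of the top edge, $0<i<p$, and let
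\[
g(\psi)\eq\sum_{0<i<p}g_i\psi(\xi_i).
\]
Up to oscillation, the residual only sees the term of index $n=p-1$ in the sequence $(\phi_j)$.

\begin{lemma}[Pairing with the residual]
\label{lemma_pairing}
For all $w\in\CW$,
\begin{equation}
\label{eq_pairing}
|(r,w)_T-g(\phi_n)|\lesssim o\,\Bigl(n^2\sum_{j>n}\frac{\|a_j/X\|^2}{j}\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w_1+w_2$, where $w_1$ collects the terms with $j\leq n$. Then $w_1\in\CP_p$ vanishes on the slanted
edges and equals $\phi_n$ on the top edge. The assumption on $r$ gives $(r,w_1)_T=g(\phi_n)$. By
\eqref{eq_U_orth}, $w_2$ is orthogonal to $\CP_{p-2}$, so that $|(r,w_2)_T|\leq p\,o\,\|w_2\|_T$. We conclude with
$\|w_2\|_T\leq\|w_2\|_\star$ and \eqref{eq_star}.
\end{proof}

\subsection{Construction of test functions}

To bound $g(\psi)$ by $\Lambda$, we need a sequence $(\phi_j)$ of small energy with $\phi_n=\psi$. The difficulty is
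the constraint $\phi_j\in\CP_{j+1}$ for $j<n$. The next lemma enforces it with a cut-off in the indices. We
write $t_k\eq n+1-k$ for $1\leq k\leq n$.

\begin{lemma}[Test functions]
\label{lemma_test}
Let $D_0,\dots,D_n$ be functions on $I$ with $D_m/X\in L^2(I)$ and $D_0\in\CP_p\cap H^1_0(I)$. Then
$|g(D_0)|\lesssim\Lambda\,(\CM+\CZ)^{1/2}$, where
\[
\CM\eq n\sum_{m=0}^{n-1}\Bigl\{\|(D_{m+1}-D_m)/X\|^2+\|\pi_nD_m\|^2\Bigr\},
\qquad
\CZ\eq\sum_{k=1}^n\frac{n}{k\,t_k^2}\sum_{m<t_k}(D_m)_{[k]}^2.
\]
\end{lemma}

\begin{proof}
Let $\zeta_{mk}\eq(1-m/t_k)_+$ for $1\leq k\leq n$ and $\zeta_{mk}\eq0$ for $k>n$, and set
\[
\psi_m\eq\sum_{k=1}^n\zeta_{mk}(D_m)_{[k]}N_k.
\]
Then $\psi_0=D_0$, and $\psi_m$ is a combination of $N_1,\dots,N_{n-m}$. In particular $\psi_n=0$. We let
$\phi_j\eq\psi_{|j-n|}$ for $0\leq j\leq2n$ and $\phi_j\eq0$ otherwise. Each $a_j\eq\phi_j-\phi_{j-1}$ is a combination of
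$N_1,\dots,N_j$. So \eqref{eq_sequences} defines a polynomial $w$ that vanishes on $\partial T$, with $\phi_n=D_0$.
By \eqref{eq_coef}, we have $j^{-1}\|a_j'\|^2\lesssim n\|a_j/X\|^2$ for $j\leq2n$. Hence \eqref{eq_energy0} and
\eqref{eq_pairing} give
\begin{equation}
\label{tmp_test}
|g(D_0)|^2\lesssim\Lambda^2\,n\sum_{m=0}^{n-1}\Bigl\{\|(\psi_{m+1}-\psi_m)/X\|^2+\|\psi_m\|^2\Bigr\}.
\end{equation}

For $1\leq k\leq n$, the cut-off satisfies
\[
|\zeta_{m+1,k}-\zeta_{mk}|\leq\frac1{t_k},\qquad|\zeta_{mk}-\zeta_{m,k+2}|\leq\frac2{t_k},
\]
and both differences vanish when $m\geq t_k$. Moreover,
\begin{align*}
(\psi_{m+1}-\psi_m)_{[k]}&=\zeta_{m+1,k}(D_{m+1}-D_m)_{[k]}+(\zeta_{m+1,k}-\zeta_{mk})(D_m)_{[k]},\\
(\widehat{\psi_m})_l&=\zeta_{m,l+1}(\widehat{D_m})_l+(\zeta_{m,l-1}-\zeta_{m,l+1})(D_m)_{[l-1]}.
\end{align*}
In the second line, the first term vanishes for $l\geq n$ and the second is absent for $l\leq1$. We insert
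these expressions in \eqref{tmp_test} through \eqref{eq_coef}. The first terms contribute at most $C\CM$, and the
second terms at most $C\CZ$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of \eqref{eq_lower}]
Let $X_i\eq X(\xi_i)$, and let $D_m\in\CP_p\cap H^1_0(I)$ have the nodal values
\[
D_m(\xi_i)\eq(1-mX_i)_+\,g_i.
\]
For $0<t\leq1$ we have
\begin{equation}
\label{eq_hat}
\sum_{m\geq0}(1-mt)_+^2\leq\frac2t,
\qquad
\sum_{m\geq0}\bigl|(1-(m+1)t)_+-(1-mt)_+\bigr|^2\leq t.
\end{equation}
If $\psi\in\CP_p\cap H^1_0(I)$, then $\psi^2/X^2\in\CP_{2p-2}$ vanishes at $\pm1$, so that
$\|\psi/X\|^2=\sum_{0<i<p}\varpi_i\psi(\xi_i)^2/X_i^2$. With \eqref{eq_GL} and \eqref{eq_hat}, this yields
\[
\CM+n\sum_m\|D_m\|^2\lesssim n\sum_{0<i<p}\frac{\varpi_i}{X_i}g_i^2\lesssim\sum_{0<i<p}g_i^2.
\]

To bound $\CZ$, we show that every $\psi\in\CP_p\cap H^1_0(I)$ satisfies
\begin{equation}
\label{tmp_hardy}
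\sum_{k=1}^n\frac{n}{k\,t_k^2}\psi_{[k]}^2\lesssim n\|\psi\|^2.
\end{equation}
Telescoping the first identity of \eqref{eq_coef} upwards and downwards gives
\[
|\psi_{[k]}|\leq\sum_{l=k+1}^{n+1}|\widehat\psi_l|,
\qquad
|\psi_{[k]}|\leq\sum_{l<k}|\widehat\psi_l|\lesssim k\|\psi\|.
\]
The first sum has $t_k$ terms, so the discrete Hardy inequality gives
$\sum_k\psi_{[k]}^2/t_k^2\leq4\sum_l\widehat\psi_l^2\lesssim n\|\psi\|^2$. This covers the terms of \eqref{tmp_hardy} with
$k>n/2$. For $k\leq n/2$ we have $t_k\geq n/2$, and by the second bound each term is at most $C\|\psi\|^2$.

Thus $\CZ\lesssim n\sum_m\|D_m\|^2$. Since $g(D_0)=\sum_ig_i^2$, Lemma~\ref{lemma_test} gives
$(\sum_ig_i^2)^{1/2}\lesssim\Lambda$. The same holds on the other two edges.
\end{proof}

\subsection{Upper bound}

Here the three edges have to be used together. We first control $\phi_n'$ on one edge.

\begin{lemma}[Weighted trace estimate]
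\label{lemma_trace}
If the polynomial $w$ vanishes on $\partial T$, then
\begin{equation}
\label{eq_trace}
\int_IX|\phi_n'|^2\lesssim p\|\grad w\|_T^2,
\qquad
\sum_{0<i<p}|(X^2\phi_n'')(\xi_i)|^2\lesssim p^4\|\grad w\|_T^2.
\end{equation}
\end{lemma}

\begin{proof}
For $j>n$, we have $\phi_n=\frac12(b_j+a_j)-\sum_{n<i\leq j}a_i$. We differentiate, square, and average over
$n<j\leq n+M$, where $1\leq M\leq n$. At every point of $I$, this gives
\[
|\phi_n'|^2\leq\frac2M\sum_{n<j\leq2n}|b_j'|^2+2M\sum_{n<j\leq2n}|a_j'|^2.
\]
We choose $M\eq\min(n,\lceil1/X\rceil)$, which depends on the point. Then $X/M\leq X^2+n^{-2}$ and $XM\leq2$. By
\eqref{eq_markov} and \eqref{eq_energy0},
\[
\int_IX|\phi_n'|^2\lesssim\sum_{n<j\leq2n}\bigl\{n^2\|b_j\|^2+\|a_j'\|^2\bigr\}\lesssim n\|\grad w\|_T^2.
\]

Next, $\varphi(\theta)\eq\phi_n(\cos\theta)$ is a cosine polynomial of degree at most $p$, and
$X^2\phi_n''=\varphi''-\varphi'\cot\theta$. Since $\varphi'$ vanishes at $0$ and $\pi$, the inequalities of Hardy and Bernstein
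give
\[
\int_0^\pi|X^2\phi_n''|^2\,d\theta\lesssim\int_0^\pi|\varphi''|^2\,d\theta\leq p^2\int_0^\pi|\varphi'|^2\,d\theta=p^2\int_IX|\phi_n'|^2.
\]
The second estimate now follows from \eqref{eq_MZ}.
\end{proof}

\begin{proof}[Proof of \eqref{eq_upper}]
For an edge $e$ of $T$, let $\lambda_e,\lambda_e'$ be the barycentric coordinates of its end points, and let $\partial_e$ be
the derivative along the vector joining them. We introduce the Jacobi operator
\[
\CJ\eq\sum_e\CJ_e,\qquad\CJ_e\eq-\lambda_e\lambda_e'\partial_e^2.
\]
For the top edge, $\CJ_e=-(y^2-x^2)\partial_x^2=-X^2\partial_s^2$.

Let $\mathcal B_j$ be the space of polynomials in $\CP_{j+2}\cap H^1_0(T)$ that are orthogonal to $\CP_{j-2}$. We check
that $\CJ=(j+1)(j+2)$ on $\mathcal B_j$. Each $\CJ_e$ preserves $\CP_{j+2}\cap H^1_0(T)$, and two integrations by parts
show that it also preserves orthogonality to $\CP_{j-2}$. The terms of $\CJ$ with quadratic coefficients are
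$x^2\partial_x^2+2xy\partial_x\partial_y+y^2\partial_y^2$. So for $B\in\mathcal B_j$, the polynomial $\CJ B-(j+1)(j+2)B$ lies in
$\CP_{j+1}\cap H^1_0(T)$ and is orthogonal to $\CP_{j-2}$. Being the cubic bubble times an element of $\CP_{j-2}$, it vanishes.

By density, it is enough to estimate $(r,w)_T$ for a polynomial $w$ that vanishes on $\partial T$. Summation by
parts gives
\[
w=\sum_{j\geq1}B_j,\qquad B_j\eq\sum_{k=1}^j(\phi_j)_{[k]}(U_{jk}-U_{j+1,k})\in\mathcal B_j.
\]
The $B_j$ are the eigencomponents of $w$ for $\CJ$. They therefore do not depend on which edge is taken as
the top edge. We set
\[
\widetilde w\eq\sum_j\gamma_jB_j,\qquad\gamma_j\eq\frac1{\max\{(j+1)(j+2),\,p(p+1)\}}.
\]
The function $w-\CJ\widetilde w$ is a combination of the $B_j$ with $j<n$, which have degree at most $p$. Hence
\begin{equation}
\label{tmp_three}
(r,w)_T=\sum_e(r,\CJ_e\widetilde w)_T.
\end{equation}

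We estimate the term of the top edge. The sequences \eqref{eq_sequences} of $\CJ_e\widetilde w$ are
\[
\widetilde\phi_j=-\gamma_jX^2\phi_j'',
\qquad
\widetilde a_j=-\tfrac12X^2\bigl((\gamma_j+\gamma_{j-1})a_j+(\gamma_j-\gamma_{j-1})b_j\bigr)''.
\]
Since $\gamma_n\leq p^{-2}$, Lemma~\ref{lemma_trace} gives $|g(\widetilde\phi_n)|\lesssim|r|_T\|\grad w\|_T$. For $j>n$, we have
$\gamma_j+\gamma_{j-1}\lesssim j^{-2}$ and $|\gamma_j-\gamma_{j-1}|\lesssim j^{-3}$. By \eqref{eq_markov},
\[
\|\widetilde a_j/X\|\lesssim j\bigl(j^{-2}\|a_j'\|+j^{-3}\|b_j'\|\bigr)\lesssim j^{-1}\|a_j'\|+\|b_j\|.
\]
Then \eqref{eq_energy0} shows that $n^2\sum_{j>n}j^{-1}\|\widetilde a_j/X\|^2\lesssim\|\grad w\|_T^2$. Lemma~\ref{lemma_pairing} now yields
\[
|(r,\CJ_e\widetilde w)_T|\lesssim(|r|_T+o)\|\grad w\|_T.
\]
The other two terms in \eqref{tmp_three} satisfy the same bound.
\end{proof}

\subsection{Test functions with non-zero trace}

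\begin{proof}[Proof of \eqref{eq_boundary}]
\emph{Step 1.} We show that if $w\in H^1(T)$ vanishes on the slanted edges and has trace $\phi$ on the top edge,
then
\begin{equation}
\label{tmp_step1}
|(r,w)_T|^2\lesssim\Lambda^2S(w),\qquad S(w)\eq\|\grad w\|_T^2+p^2\|w\|_\star^2+p\int_I\frac{\phi^2}{X}.
\end{equation}
By Hardy's inequality and the trace theorem, $S$ is continuous for the $H^1$ norm on such functions. We may thus
assume that $w\in\CW$. We apply Lemma~\ref{lemma_test} to
\[
D_m\eq(1-mX)_+\,\phi-d_{n+m},
\]
for which $D_0=\phi_n$. By \eqref{eq_hat}, the first term of $D_m$ contributes at most $Cn\int_I\phi^2/X$ to $\CM$. For the
second term, \eqref{eq_star} gives
\begin{equation}
\label{tmp_a}
n\sum_{j\leq2n}\|a_j/X\|^2\lesssim p^2\|w\|_\star^2.
\end{equation}
We have $d_{j-1}-d_j=a_j$, and $2\|\pi_nd_j\|\leq\|\pi_j(d_j+d_{j-1})\|+\|a_j/X\|$ for $j\geq n$. So \eqref{eq_energy} and
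\eqref{tmp_a} give $\CM\lesssim S(w)$.

Writing $D_m$ as $D_0$ plus a sum of $m$ differences, we find that
\[
\CZ\lesssim\CM+\sum_{k=1}^n\frac{n}{k\,t_k}(\phi_n)_{[k]}^2.
\]
The coefficient $(\phi_n)_{[k]}=\sum_{j=k}^nc_{jk}$ is a sum of $t_k$ terms, so that $(\phi_n)_{[k]}^2/t_k\leq\sum_{j\leq n}c_{jk}^2$.
By \eqref{eq_coef} and \eqref{tmp_a}, we get $\CZ\lesssim S(w)$. Hence $|g(\phi_n)|^2\lesssim\Lambda^2S(w)$, and
\eqref{tmp_step1} follows from Lemma~\ref{lemma_pairing} and \eqref{eq_star}.

\emph{Step 2.} We show that every $\phi\in H^{1/2}_{00}(I)$ is the trace of some $w$ as in Step 1 with
\begin{equation}
\label{eq_lifting}
S(w)\lesssim\|\phi\|_{H^{1/2}_{00}}^2+p\int_I\frac{\phi^2}{X}.
\end{equation}
Write $\phi(\cos\theta)=\sum_k\mathsf s_k\sin k\theta$, and let
$W(\theta,\tau)\eq\sum_k\mathsf s_k\sin(k\theta)\,e^{-\max(k,p)\tau}$ for $\tau>0$. By Hardy's inequality in $\theta$,
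\begin{equation}
\label{tmp_W}
\int_0^\infty\!\!\int_0^\pi\Bigl\{|\grad W|^2+\frac{W^2}{\sin^2\theta}+p^2W^2\Bigr\}\,d\theta\,d\tau\lesssim\sum_k\max(k,p)\,\mathsf s_k^2.
\end{equation}
With $x=\cos\theta$ and $y=1-\tau\sin\theta$, we set
\[
w(x,y)\eq W(\theta,\tau)\Bigl(1-\frac{4\tau}{\sin\theta}\Bigr)_+.
\]
On the support of $w$ we have $1-y\leq\frac14\sin^2\theta$, and therefore $y^2-x^2\geq\frac12\sin^2\theta$. So $w$ vanishes on
the slanted edges. The Jacobian of the change of variables is $\sin^2\theta$, and on the support
$\sin\theta\,|\grad w|\lesssim|\grad W|+|W|/\sin\theta$. Thus $\|\grad w\|_T^2+p^2\|w\|_\star^2$ is bounded by a constant times the left-hand side of
\eqref{tmp_W}, and \eqref{eq_lifting} follows from \eqref{eq_half}.

\emph{Step 3.} Let $z\in H^1(T)$ and $\delta\eq p^{-2}$. Let $\chi$ be a Lipschitz cut-off with $|\grad\chi|\lesssim1/\delta$,
equal to one within distance $\delta/2$ of the vertices and to zero beyond distance $\delta$. On the part of $\partial T$
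that meets the support $\omega$ of $\chi$, we have $1/\delta\lesssim p/X$. The Poincar\'e--Friedrichs inequality on
the three sectors of $\omega$ then gives $\|z\|_\omega\lesssim\delta\tn{z}_T$. By \eqref{eq_inverse_r},
\[
|(r,\chi z)_T|\lesssim\Lambda\tn{z}_T.
\]
The function $z'\eq(1-\chi)z$ satisfies $\tn{z'}_T\lesssim\tn{z}_T$. Its trace $\phi$ on any edge is supported where
$1/X\lesssim p$, so that $\|\phi/X\|^2\lesssim p\int_I\phi^2/X$. With the trace theorem, the right-hand side of
\eqref{eq_lifting} is at most $C\tn{z}_T^2$. We subtract from $z'$ the liftings of its three traces given by Step~2,
and we estimate these with Step~1. What remains belongs to $H^1_0(T)$, and its gradient is bounded by $C\tn{z}_T$.
\end{proof}

\section{Residual-based estimators}
\label{section_estimator}

\subsection{Tools}

We need a quasi-interpolant whose error is bounded in $\tn{\cdot}_K$. We formulate it for fields that are only
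locally gradients. It then applies to multivalued stream functions, so the topology of $\Omega$ plays no role.
The proof is given in Appendix~\ref{appendix}.

\begin{lemma}[Weighted quasi-interpolation]
\label{lemma_interpolation}
Let $\Gamma$ be $\GD$ or $\GN$. Assume that on each vertex patch, $\BF\in\BL^2(\Omega)$ is the gradient of an $H^1$
function that is constant on every edge contained in $\Gamma$. Then there is $z\in H^1_\Gamma(\Omega)$ such that
\[
(\BF-\grad z)|_K\in\grad\CP_{p_K}\quad\text{and}\quad\tn{z}_K\lesssim\|\BF\|_{\omK}\qquad\forall K\in\CT_h.
\]
\end{lemma}

\subsection{The estimator}

Let $\GRAD\in\BCP_p(\CT_h)$. Its element and edge residuals are
\begin{alignat*}{2}
r|_K&\eq f+\ddiv(\AAA\GRAD|_K),&\qquad J|_e&\eq\sum_{K:\,e\subset\partial K}\AAA\GRAD|_K\cdot\bn_K\quad(e\not\subset\GD),\\
\widetilde r|_K&\eq\rot(\GRAD|_K),&\widetilde J|_e&\eq\sum_{K:\,e\subset\partial K}\GRAD|_K\cdot\bt_K\quad(e\not\subset\GN),
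\end{alignat*}
with $J\eq0$ on $\GD$ and $\widetilde J\eq0$ on $\GN$. We define
\begin{align}
\label{eq_mu}
\mu_K(r,J)^2&\eq|r|_K^2+\sum_{e\subset\partial K}\frac{h_e}{p_K}\int_eXJ^2,\\
\label{eq_eta}
\eta_K^2&\eq\alpha_{\min,\omK}^{-1}\,\mu_K(r,J)^2+\alpha_{\max,\omK}\,\mu_K(\widetilde r,\widetilde J)^2,\\
\label{eq_osc}
\osc_K^2&\eq\sum_{K'\subset\omKF}\bigl\{\alpha_{\min,\omK}^{-1}\,o_{K'}(r)^2+\alpha_{\max,\omK}\,o_{K'}(\widetilde r)^2\bigr\}.
\end{align}
If $\GRAD\in\BCP_{p-1}(\CT_h)$, then $o_K(\widetilde r)=0$ and $o_K(r)=o_K(f)$, so that $\osc_K$ depends only on the data.

\begin{remark}[Evaluation]
Let $\GRAD\in\BCP_{p-1}(\CT_h)$, and let $\nu$ be the node $\xi_i$ of an edge $e$ of $K$. Since the quadrature is exact on $\CP_{2p_K-1}$,
\[
(r,\ell_\nu)_K=(f,\ell_\nu)_K-(\AAA\GRAD,\grad\ell_\nu)_K+\tfrac12h_e\varpi_i\,(\AAA\GRAD|_K\cdot\bn_K)(\nu).
\]
For a conforming method with Gauss--Lobatto edge nodes, the first two terms form an entry of the element load
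vector minus the element stiffness matrix applied to the solution.
\end{remark}

The two pairs of residuals have the same structure. Integration by parts gives
\begin{equation}
\label{eq_residual}
(\BE,\grad z)_\Omega=\sum_K(r,z)_K-\sum_e(J,z)_e\qquad\forall z\in H^1_\Gamma(\Omega),
\end{equation}
with $\BE=\AAA(\grad u-\GRAD)$ and $\Gamma=\GD$. The same identity holds for $(\widetilde r,\widetilde J)$ with $\Gamma=\GN$, if $\BE$ is
the rotation of $\GRAD-\grad u$ defined by $\BE\cdot\grad z=(\GRAD-\grad u)\cdot\ccurl z$. Under \eqref{eq_O1} and
\eqref{eq_O2} respectively, $r$ and $\widetilde r$ are orthogonal to $\CP_{p_K}\cap H^1_0(K)$ for all $K$. The next two
lemmas apply to either pair, provided that this orthogonality holds.

\subsection{Abstract reliability}

\begin{lemma}[Reliability]
\label{lemma_rel}
For all $z\in H^1_\Gamma(\Omega)$,
\[
|(\BE,\grad z)_\Omega|\lesssim\sum_K\bigl(\mu_K(r,J)+o_K(r)\bigr)\tn{z}_K.
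\]
\end{lemma}

\begin{proof}
We bound the element terms in \eqref{eq_residual} by \eqref{eq_boundary} and \eqref{eq_upper}. For the edge terms, we
use $|(J,z)_e|^2\leq\int_eXJ^2\int_ez^2/X$.
\end{proof}

\subsection{Abstract efficiency}

\begin{lemma}[Efficiency]
\label{lemma_eff}
For all $K\in\CT_h$,
\[
\mu_K(r,J)\lesssim\|\BE\|_{\omKF}+\sum_{K'\subset\omKF}o_{K'}(r).
\]
\end{lemma}

\begin{proof}
By \eqref{eq_residual}, we have $\|r\|_{-1,K'}\leq\|\BE\|_{K'}$ on every triangle $K'$. The bound for $|r|_K$ is then
\eqref{eq_lower}.

Let $e\not\subset\Gamma$ be an edge of $K$ and $\phi\eq XJ|_e$. As a function of $\theta$, this is a sine polynomial of degree at
most $Cp_K$. Hence \eqref{eq_half} gives
\[
\|\phi\|_{H^{1/2}_{00}}^2\lesssim p_K\int_I\frac{\phi^2}{X}=\frac{2p_K}{h_e}\int_eXJ^2.
\]
We lift $\phi$ by \eqref{eq_lifting} to the one or two triangles $K'$ adjacent to $e$, and extend by zero. This gives
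$z\in H^1_\Gamma(\Omega)$ with $\tn{z}_{K'}^2\lesssim(p_K/h_e)\int_eXJ^2$. By \eqref{eq_residual} and \eqref{eq_boundary},
\[
\int_eXJ^2=\sum_{K'}\bigl\{(r,z)_{K'}-(\BE,\grad z)_{K'}\bigr\}
\lesssim\sum_{K'}\bigl(\|\BE\|_{K'}+o_{K'}(r)\bigr)\Bigl(\frac{p_K}{h_e}\int_eXJ^2\Bigr)^{1/2},
\]
which is the bound for the edge term.
\end{proof}

\subsection{A posteriori error estimates}

\begin{theorem}[A $p$-robust residual estimator]
\label{theorem_main}
Let $\GRAD\in\BCP_p(\CT_h)$ satisfy \eqref{eq_O}. Then
\begin{equation}
\label{eq_rel}
\|\grad u-\GRAD\|_{\AAA,\Omega}^2\leq C(\kappa)\sum_{K\in\CT_h}\bigl(\eta_K^2+\osc_K^2\bigr),
\end{equation}
and, for all $K\in\CT_h$,
\begin{equation}
\label{eq_eff}
\eta_K\leq C(\kappa)\left(\sqrt{\frac{\alpha_{\max,\omK}}{\alpha_{\min,\omK}}}\,\|\grad u-\GRAD\|_{\AAA,\omKF}+\osc_K\right).
\end{equation}
\end{theorem}

\begin{proof}
We estimate the two terms of \eqref{eq_PS}. For $v\in H^1_{\GD}(\Omega)$, we apply Lemma~\ref{lemma_interpolation} to
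$\BF=\grad v$ with $\Gamma=\GD$. Then $v-z$ is an admissible test function in \eqref{eq_O1}, and Lemma~\ref{lemma_rel} gives
\begin{align*}
|(f,v)_\Omega-(\AAA\GRAD,\grad v)_\Omega|&=|(\AAA(\grad u-\GRAD),\grad z)_\Omega|\\
&\lesssim\sum_K\alpha_{\min,\omK}^{-1/2}\bigl(\mu_K(r,J)+o_K(r)\bigr)\|\grad v\|_{\AAA,\omK}.
\end{align*}

Now let $\bxi\in\BZ$. Vertex patches are simply connected, so on each of them $\bxi$ has a stream function. This
function is constant on the edges in $\GN$. We apply Lemma~\ref{lemma_interpolation} with $\Gamma=\GN$ to the common gradient of
these stream functions. We obtain $z\in H^1_{\GN}(\Omega)$ with $\bxi-\ccurl z\in\BCP_{p-1}(\CT_h)\cap\BZ$. By \eqref{eq_O2} and
Lemma~\ref{lemma_rel},
\[
|(\GRAD,\bxi)_\Omega|=|(\GRAD-\grad u,\ccurl z)_\Omega|
\lesssim\sum_K\alpha_{\max,\omK}^{1/2}\bigl(\mu_K(\widetilde r,\widetilde J)+o_K(\widetilde r)\bigr)\|\bxi\|_{\AAA^{-1},\omK}.
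\]
The patches $\omK$ have bounded overlap, so \eqref{eq_rel} follows from the Cauchy--Schwarz inequality. Estimate
\eqref{eq_eff} is Lemma~\ref{lemma_eff} applied to both pairs of residuals.
\end{proof}

\subsection{Conforming, Crouzeix--Raviart and IPDG schemes}

For these schemes, $\GRAD\in\BCP_{p-1}(\CT_h)$ satisfies \eqref{eq_O}. We obtain the following result.

\begin{corollary}[Primal schemes]
Estimates \eqref{eq_rel} and \eqref{eq_eff} hold for the conforming and Crouzeix--Raviart solutions. They also hold for every
solution of \eqref{eq_ipdg}, with constants independent of $s_h$. In each case, $\osc_K$ involves only the terms $o_{K'}(f)$.
For the conforming solution, the second term in \eqref{eq_eta} vanishes.
\end{corollary}

\begin{remark}[Jumps of the potential]
Assume that the degree is uniform and that $s_h(u_h,v_h)=\sum_{e\not\subset\GN}\tau_e(\jmp{u_h},\jmp{v_h})_e$ with arbitrary
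$\tau_e>0$. Let $\nu$ be a node inside the edge $e$ shared by $K$ and $K'$. Testing \eqref{eq_ipdg} with $\ell_\nu$, extended by
zero outside $K$, gives
\[
(r,\ell_\nu)_K=\bigl(\tfrac12J+\tau_e(u_h|_K-u_h|_{K'}),\ell_\nu\bigr)_e.
\]
These moments can thus be computed from edge data alone. Subtracting the identities for $K$ and $K'$ also shows that
$\tau_e^2\sum_{\nu\in e}(\jmp{u_h},\ell_\nu)_e^2\leq|r|_K^2+|r|_{K'}^2$. By \eqref{eq_lower}, the penalized nodal moments of $\jmp{u_h}$ are
therefore bounded by the energy error and the data oscillation on $K\cup K'$, uniformly in $p$ and $\tau_e$.
\end{remark}

\subsection{Mixed FEM discretizations}

\begin{corollary}[Mixed scheme]
For $\GRAD=-\AAA^{-1}\bsig_h$, estimates \eqref{eq_rel} and \eqref{eq_eff} hold with the first term of \eqref{eq_eta}
omitted and with $f$ in place of $r$ in \eqref{eq_osc}. Moreover, $o_K(\widetilde r)\lesssim\alpha_{\min,K}^{-1}\,o_K(f)$.
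\end{corollary}

\begin{proof}
By \eqref{eq_approx}, we have
\[
|(f,v)_\Omega-(\AAA\GRAD,\grad v)_\Omega|=|(f-\Pi_{p-1}f,v)_\Omega|\lesssim\sum_Ko_K(f)\|\grad v\|_K
\]
for all $v\in H^1_{\GD}(\Omega)$. The part of the proof of Theorem~\ref{theorem_main} that concerns $(\widetilde r,\widetilde J)$ only
uses \eqref{eq_O2}, and is unchanged.

For the last claim, let $\bx_K\in K$ and $q\eq\Pi_{p-1}f-\Pi_{p-2}f$. Then $\bsig_h-(\bx-\bx_K)q/(p+1)\in\BCP_{p-1}$ on $K$. So
$\widetilde r$ equals $\bb\cdot\grad q/(p+1)$ modulo $\CP_{p-2}$, for an affine field $\bb$ with $|\bb|\leq h_K/\alpha_{\min,K}$. Modulo
$\CP_{p-2}$, we may further replace $\grad q$ by its component $\BY$ orthogonal to $\BCP_{p-3}$. By \eqref{eq_shell},
\[
\|\BY\|_K^2=(\grad q,\BY)_K=(q,\BY\cdot\bn_K)_{\partial K}\lesssim\frac{p}{h_K}\|q\|_K\|\BY\|_K.
\]
We conclude with $\|q\|_K\leq\|f-\Pi_{p-2}f\|_K$.
\end{proof}

\section{Comparison with the standard estimators}
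\label{section_gap}

The estimators of \cite{MW} depend on a parameter $\alpha\in[0,1]$. On the reference triangle, their element term is
$p^{-1}\|\Phi^{\alpha/2}r\|_T$, where $\Phi$ is the distance to $\partial T$. The choice $\alpha=0$ gives \eqref{eq_classical}.

\begin{theorem}[The gap of the standard estimators]
\label{theorem_gap}
\textup{(i)} In the setting of Lemma~\ref{lemma_eff}, let $\mathsf e_K\eq\|\BE\|_{\omKF}+\sum_{K'\subset\omKF}o_{K'}(r)$. Then
\[
\frac{h_K}{p_K}\|r\|_K\lesssim p_K\,\mathsf e_K,
\qquad
\sqrt{\frac{h_K}{p_K}}\,\|J\|_{\partial K}\lesssim\sqrt{p_K}\,\mathsf e_K.
\]

\textup{(ii)} Let $\Omega=T$ be meshed by one triangle, with $\GD=\partial T$ and $\AAA$ the identity. For every $p\geq2$, there
are non-zero loads $f,f'\in\CP_{p-2}$ whose conforming solutions of degree $p$ vanish, and whose exact solutions $u,u'$
satisfy
\begin{equation}
\label{eq_gap}
p^{-1}\|\Phi^{\alpha/2}f\|_T\gtrsim p^{1-\alpha}\|\grad u\|_T\quad(0\leq\alpha\leq1),
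\qquad
p^{-1}\|\Phi^{1/2}f'\|_T\lesssim p^{-1/4}\|\grad u'\|_T.
\end{equation}
\end{theorem}

In (ii), the residual equals the load, and there is neither an edge term nor data oscillation. The efficiency constant
of \eqref{eq_classical} therefore has exact order $p$. For $\alpha<1$ the estimator of \cite{MW} is not uniformly
efficient, and for $\alpha=1$ it is not uniformly reliable.

\begin{proof}
The first estimate in (i) is \eqref{eq_inverse_r}. The second follows from \eqref{eq_layer} and Lemma~\ref{lemma_eff}.

For (ii), let $n=p-1$ and, for $1\leq k\leq n$,
\[
f_k\eq\sum_{j=k}^n\frac{U_{jk}}{(y^2-x^2)\|U_{jk}\|_\star^2}\in\CP_{p-2}.
\]
Then $(f_k,w)_T=(\phi_n)_{[k]}$ for all $w\in\CW$. If $w\in\CP_p\cap H^1_0(T)$, then $\phi_n=\phi=0$. So the discrete solution
for the load $f_k$ vanishes, and the error is $\|f_k\|_{-1,T}$.

We take $f\eq f_1$. If the polynomial $w$ vanishes on $\partial T$, then \eqref{eq_coef} and \eqref{eq_energy0} give
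\[
(\phi_n)_{[1]}^2=\sum_{j\leq n}(a_j)_{[1]}(b_j)_{[1]}\lesssim\sum_j\|a_j'\|\,\|b_j\|\lesssim\|\grad w\|_T^2.
\]
Thus $\|\grad u\|_T\lesssim1$. On the other hand, $f=-\sum_{j=1}^n(j+1)P_{j-1}^{(0,3)}(2y-1)$, so that
\[
f(0,0)=\sum_{j=1}^n(-1)^j(j+1)\binom{j+2}{3}.
\]
The absolute values of the terms form a convex increasing sequence that vanishes at $j=0$. The sum is therefore at least
half of its last term in absolute value, and $|f(0,0)|\gtrsim p^4$. By \eqref{eq_markov} and \eqref{eq_layer}, we get
$\|\Phi^{\alpha/2}f\|_T\gtrsim p^{2-\alpha}$. This is the first estimate in \eqref{eq_gap}.

We take $f'\eq f_n$. The function $w\eq U_{nn}-U_{n+1,n}$ has $\phi_n=N_n$ and $\phi_j=0$ for $j\neq n$. Hence $(f',w)_T=1$, and
$\|\grad w\|_T\lesssim1$ by \eqref{eq_energy0}. It follows that $\|\grad u'\|_T\gtrsim1$. Moreover, $|f'|\simeq ny^{n-1}|L_n'(s)|$, and
$|L_n'|^2\lesssim nX^{-3}$ by \cite[Theorem 7.32.2]{Szego}. Since $\Phi\lesssim\min(1-y,X^2)$, we obtain
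\[
\int_T\Phi|f'|^2\lesssim n^3\int_0^1\!\!\int_0^\pi\frac{\min(1-y,\sin^2\theta)}{\sin^2\theta}\,d\theta\;y^{2n-1}\,dy
\lesssim n^3\int_0^1\sqrt{1-y}\;y^{2n-1}\,dy\lesssim n^{3/2}.
\]
This is the second estimate in \eqref{eq_gap}.
\end{proof}

\appendix

\section{Weighted quasi-interpolation}
\label{appendix}

We use two classical results. The first is the equivalence, for a function $t$ on $\partial K$,
\begin{equation}
\label{eq_grisvard}
|t|_{H^{1/2}(\partial K)}^2\simeq\sum_{e}|t_e|_{H^{1/2}(e)}^2+\sum_{\ba}\int_0^1\frac{|t_e(\rho)-t_{e'}(\rho)|^2}{\rho}\,d\rho,
\end{equation}
see \cite[Section 1.5.2]{Gri}. In the last sum, $e$ and $e'$ are the two edges of $K$ at the vertex $\ba$, parametrized from
$\ba$ by $\rho\in(0,1)$. The second is the extension theorem of \cite[Section 7]{BCMP}: a continuous function $t$ on $\partial K$ that
is a polynomial of degree at most $p$ on each edge has an extension $v_h\in\CP_p$ with
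$\|\grad v_h\|_K\lesssim|t|_{H^{1/2}(\partial K)}$.

We also use the Fej\'er polynomial $\mathsf k_p\in\CP_{p-1}$, defined by
\[
\mathsf k_p(\sin^2\vartheta)=\frac{\sin^2(p\vartheta)}{p^2\sin^2\vartheta}.
\]
With $\delta\eq p^{-2}$, it satisfies $\mathsf k_p(0)=1$, $0\leq\mathsf k_p(\rho)\leq\min(1,\delta/\rho)$ on $[0,1]$, and
$\mathsf k_p\geq4/\pi^2$ on $[0,\delta]$. For $P\in\CP_p$, let
\[
\mathsf I(P)\eq\int_0^1\frac{P^2}{\rho+\delta}\,d\rho.
\]
Then $\int_0^1(\mathsf k_pP)^2\lesssim\delta\,\mathsf I(P)$. Applying \eqref{eq_markov} to $\mathsf k_pP$ and to $\mathsf k_p$, we find that
$|P|+\delta|P'|\lesssim\mathsf I(P)^{1/2}$ on $[0,\delta]$. Consequently,
\begin{equation}
\label{eq_vertex}
P(0)^2\lesssim\mathsf I(P),
\qquad\text{and}\qquad
\int_0^1\frac{P^2}{\rho}\,d\rho\lesssim\mathsf I(P)\quad\text{if }P(0)=0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma_interpolation}]
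For an edge $e$, let $p_e$ be the smallest degree of the adjacent triangles. Let $v$ be a local potential of $\BF$, and let
$t_e\in\CP_{p_e}$ be the truncated cosine series of $v|_e$ in the variable $\theta$. Adding a constant to $v$ adds the same constant to
$t_e$. For a triangle $K$ adjacent to $e$, \eqref{eq_half} and the trace theorem give
\begin{equation}
\label{tmp_te}
|t_e|_{H^{1/2}(e)}^2+p_K\int_0^\pi|v-t_e|^2\,d\theta\lesssim\|\BF\|_K^2.
\end{equation}
Let $e$ and $e'$ be the edges of $K$ at a vertex $\ba$, and take $p=p_K$. We have $d\rho/(\rho+\delta)\lesssim p\,d\theta$. So
\eqref{tmp_te}, together with \eqref{eq_grisvard} for the trace of $v$, yields
\begin{equation}
\label{tmp_I}
\mathsf I(t_e-t_{e'})\lesssim\|\BF\|_K^2.
\end{equation}
By \eqref{eq_vertex}, it follows that $|t_e(\ba)-t_{e'}(\ba)|\lesssim\|\BF\|_K$.

For each vertex $\ba$, we select an edge $e_{\ba}$ containing $\ba$, and we take it in $\Gamma$ whenever possible. Using one
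potential on the whole patch of $\ba$, we set $m_{\ba,e}\eq t_{e_{\ba}}(\ba)-t_e(\ba)$ for the edges $e$ at $\ba$. These numbers do not
depend on the choice of the potential. Passing from one triangle of the patch to the next shows that they are bounded by a
constant times the norm of $\BF$ on the patch. If $e\subset\Gamma$, then $t_e=v|_e$ and $m_{\ba,e}=0$. Indeed, an $H^1$ function
cannot take two different constant values on two edges that meet at $\ba$. We correct the vertex values by setting
\[
\widetilde t_e\eq t_e+\sum_{\ba\in\partial e}m_{\ba,e}\,(1-\rho_{\ba})\,\mathsf k_{p_e}(\rho_{\ba})\in\CP_{p_e},
\]
where $\rho_{\ba}$ is the parameter on $e$ that starts from $\ba$.

The function $(1-\rho)\mathsf k_{p_e}(\rho)$ has squared $L^2(d\theta)$ norm at most $C/p_e$. By \eqref{eq_half}, its $H^{1/2}$ seminorm is then
bounded. Hence \eqref{tmp_te} and \eqref{tmp_I} hold for $\widetilde t_e$ as well, with $\|\BF\|_{\omK}$ on the right-hand side.

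Now fix a potential $v$ on a triangle $K$. The three polynomials $\widetilde t_e$ form a continuous function $\widetilde t$ on
$\partial K$. By \eqref{eq_grisvard} and the second estimate in \eqref{eq_vertex}, we have
$|\widetilde t|_{H^{1/2}(\partial K)}\lesssim\|\BF\|_{\omK}$. Let $v_h\in\CP_{p_K}$ be the extension of $\widetilde t$, and let $z|_K\eq v-v_h$. Then
$(\BF-\grad z)|_K=\grad v_h$ and $\tn{z}_K\lesssim\|\BF\|_{\omK}$. The trace $v-\widetilde t_e$ of $z$ on an edge does not depend on the choice of
the potential, and it vanishes if $e\subset\Gamma$. Therefore $z\in H^1_\Gamma(\Omega)$.
\end{proof}

\end{document}
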